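\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{Source Coding with a Marginal Constraint:\\ The General Rate and the Exact Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fixed-length, zero-error source coding in which every code symbol must have a prescribed marginal distribution. Li, Chen and Asoodeh found the optimal rate for i.i.d. sources with finite support, and left open the case where the source and the target both have infinite support. We determine the rate for all discrete distributions. It is the maximum of the Shannon entropy ratio and two tail ratios. We also find the optimal length up to an additive constant under second moment conditions, when the source is finite or the entropy ratio dominates. For finite alphabets and long blocks, we give an explicit lower bound that is tight within one symbol, and evaluate the constant term in the nonlattice case.
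\end{abstract}

\section{Introduction}

Consider the problem of source coding with marginal distribution constraint (SC-MDC) of Li, Chen and Asoodeh \cite{lca}. A \emph{code} of length $m$ for a source $X\sim P$ and a target $Q$ is a random word $Y^m=(Y_1,\ldots,Y_m)$, jointly distributed with $X$, such that every $Y_i$ has distribution $Q$ and $X$ is a function of $Y^m$. Let $m^*(P\Vert Q)$ be the least length of a code, or $\infty$ if there is none. By subadditivity \cite[Proposition 1]{lca}, the rate for an i.i.d. source is
\begin{equation}
\gamma(P\Vert Q):=\lim_{n\to\infty}\frac{m^*(P^{\otimes n}\Vert Q)}{n}=\inf_{n\ge1}\frac{m^*(P^{\otimes n}\Vert Q)}{n}.\label{eq:fekete}
\end{equation}
Write $H$ for the Shannon entropy and $H_0$ for the logarithm of the support size. The main theorem of \cite{lca} (Theorem 4 there) states that if $P$ has finite support, then for every $Q$,
\begin{equation}
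\gamma(P\Vert Q)=\max\Big\{\frac{H(P)}{H(Q)},\frac{H_0(P)}{H_0(Q)}\Big\}.\label{eq:old}
\end{equation}

Two questions remain. The first, posed in \cite{lca}, is what replaces \eqref{eq:old} when both supports are infinite. The second is how far the optimal length is from $n\gamma(P\Vert Q)$. Our results are as follows.
\begin{itemize}
\item For all discrete $P,Q$, with no assumption on supports, tails or entropies (Theorem \ref{thm:rate}),
\[
\gamma(P\Vert Q)=\max\Big\{\frac{H(P)}{H(Q)},\,\tau(P\Vert Q),\,\kappa(P\Vert Q)\Big\},
\]
where $\tau$ and $\kappa$ compare the tails of $P$ and $Q$. The ratio $\tau$ extends $H_0(P)/H_0(Q)$. The ratio $\kappa$ has no counterpart for finite sources, and it can be the largest term even when both entropies are finite. For two geometric or Poisson distributions, the rate is $\max\{H(P)/H(Q),1\}$.

\item If $Q$ is non-uniform with finite varentropy, then for every finite $P$ (Theorem \ref{thm:large}),
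\[
m^*(P\Vert Q)\le\frac{H_0(P)+\frac12\ln H_0(P)}{H(Q)}+O(1),
\]
and this is tight for uniform $P$. The bound in \cite[Theorem 3]{lca} has remainder $O(H_0(P)^{2/3})$ and requires a third moment.

\item If $P$ is non-uniform, both varentropies are finite, and either $P$ is finite or the entropy ratio strictly dominates, then (Theorem \ref{thm:second})
\[
m^*(P^{\otimes n}\Vert Q)=n\gamma(P\Vert Q)+O(1).
\]

\item For all finite $P,Q$ and large $n$, the optimal length is the least $m$ satisfying
\begin{equation}
nH(P)+D\big((P^{\otimes n})^{\downarrow}\,\Vert\,(Q^{\otimes m})^{\downarrow}\big)\le mH(Q),\label{eq:sorted}
\end{equation}
or exceeds it by one (Theorem \ref{thm:exact}). Here $D$ is relative entropy, and $\downarrow$ sorts the probabilities in decreasing order. In the nonlattice case (Corollary \ref{cor:constant}),
\begin{equation}
m^*(P^{\otimes n}\Vert Q)=\bigg\lceil\max\Big\{\frac{nH(P)+\frac12(\nu-1-\ln\nu)}{H(Q)},\frac{nH_0(P)}{H_0(Q)}\Big\}+o(1)\bigg\rceil,\qquad\nu:=\frac{V(P)H(Q)}{V(Q)H(P)},\label{eq:constant}
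\end{equation}
where $V$ denotes varentropy.
\end{itemize}

\subsection*{Notation}

Entropy is in nats, $\N:=\{1,2,\ldots\}$, $[k]:=\{1,\ldots,k\}$ and $x^+:=\max\{x,0\}$. We exclude the trivial case where $P$ or $Q$ is a point mass. Letters are labelled so that $P$ and $Q$ are non-increasing on $\N$, with supports $\cX$ and $\cY$. Throughout, $X\sim P$ and $Y\sim Q$.

For a discrete distribution $S$, let $S^\downarrow(k)$ be its $k$-th largest mass, and let $T_S(t):=\sum_{k>t}S^\downarrow(k)$ be its \emph{tail}. The \emph{rank} $G$ of a sample from $S$ is its position in this order, so $G\sim S^\downarrow$. Majorization $R\preceq S$ means that $T_R\ge T_S$. Let $q(u):=\min\{k\in\N:T_Q(k)\le u\}$ for $u>0$. Then $q(u)>k$ if and only if $u<T_Q(k)$, and $q(U)\sim Q$ for $U\sim\mathrm{Unif}(0,1)$.

Write $\iota_Q(y):=-\ln Q(y)$, $\iota_Q(y^m):=\sum_i\iota_Q(y_i)$ and $V(Q):=\Var(\iota_Q(Y))$. We call $Q$ \emph{nonlattice} if no arithmetic progression contains all values of $\iota_Q$. Finally, for $k\in\N$ and a random word $W$, let
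\[
e_{Q,m}(k):=-\ln(Q^{\otimes m})^\downarrow(k),\qquad u_W(k):=\sum_i\PP(W_i>k).
\]

\section{Related Works}

The closest work is \cite{lca}, which builds on the minimum conditional entropy coupling problem \cite{lca2}. Besides \eqref{eq:old}, we use \cite[Lemma 3]{lca}, a consequence of the alias constructions in \cite{cgv,li}. It states that if $S$ is finite and some coupling $\bar Q$ of $m$ copies of $Q$ satisfies $\bar Q\preceq S$, then
\begin{equation}
m^*(S\Vert Q)\le m+c_Q,\qquad c_Q:=\max\Big\{\Big\lceil\frac{1}{2(1-Q(1))}\Big\rceil,2\Big\}.\label{eq:alias}
\end{equation}

The pair $(H,H_0)$ also governs majorization with correlated catalysts on finite alphabets \cite{mp}. Wilming \cite{wilming} showed that, for finite $P,Q$ with $H(P)<H(Q)$ and $H_0(P)\le H_0(Q)$, some power $P^{\otimes n}$ majorizes a coupling of $n$ copies of $Q$. Like that work, we permute coordinates at random and use the convexity of the set of attainable marginals.

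In distribution matching with a uniform input, the least divergence from $Q^{\otimes m}$ grows as $\frac12\ln m$ \cite{sg,kramer}. That divergence is the one in \eqref{eq:sorted} for uniform $P$, and our converse for uniform sources rests on the same counting. A non-uniform source saves $\frac12\ln n$ in one-to-one coding \cite{sv}, and the two logarithms cancel in Theorem \ref{thm:second}. These works impose no exact marginal constraint. The ratio $\nu$ appears in the work of Kumagai and Hayashi \cite{kh} on approximate conversion between i.i.d. distributions, where it controls a term of order $\sqrt n$.

\section{General Bounds}

Suppose a sample from $S$ can be recovered from a word $W$ together with a random \emph{key} independent of the sample. Given the key, any $k$ words decode to at most $k$ source values. Hence $P_W\preceq S$. In particular, this holds for every code.

Next, list the words as $w_1,w_2,\ldots$ in non-decreasing order of a cost $c$. If $P_W\preceq S$, then the position of $W$ in the list is stochastically at least $G\sim S^\downarrow$, so
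\begin{equation}
\E[c(W)]\ge\E[c(w_G)].\label{eq:cost}
\end{equation}

\begin{prop}
If $m^*(S\Vert Q)\le m$ and $G\sim S^\downarrow$, then
\begin{align}
T_S(k^m)&\le mT_Q(k)\quad\text{for all }k\in\N,\label{eq:convtail}\\
\E[e_{Q,m}(G)]&\le mH(Q).\label{eq:convcost}
\end{align}
\end{prop}
\begin{IEEEproof}
For a code $Y^m$, we have $T_S(k^m)\le\PP(Y^m\notin[k]^m)\le mT_Q(k)$. The second bound is \eqref{eq:cost} with $c=\iota_Q$.
\end{IEEEproof}

We will use the Kolmogorov--Rogozin inequality \cite{rogozin} in the following form. If a random variable takes each of two values at distance $a>0$ with probability at least $p>0$, then a sum of $m$ independent copies lies in any given unit interval with probability at most $C(a,p)/\sqrt m$. Let $Q$ be non-uniform and $I:=\iota_Q(Y^m)$ with $Y^m\sim Q^{\otimes m}$. The number of words with $\iota_Q\le s$ is $\E[e^I\mathbf 1\{I\le s\}]=O(e^s/\sqrt m)$. Thus, for a constant $C_Q$ and all $m,k$,
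\begin{equation}
e_{Q,m}(k)\ge\ln k+\tfrac12\ln m-C_Q.\label{eq:conc}
\end{equation}

The next lemma shows that, at the price of $c_Q$ symbols, we may use a key and replace the marginal constraint by an inequality on tails. The proof is in Appendix \ref{app:tail}.

\begin{lem}\label{lem:tail}
Let $S,Q$ be discrete, with possibly infinite supports. Let $W\in\N^\ell$, $\ell\le m$, be a random word with $P_W\preceq S$ and $u_W(k)\le mT_Q(k)$ for all $k\in\N$. Then $m^*(S\Vert Q)\le m+c_Q$.
\end{lem}

We also use the decomposition of a monotone distribution into uniform ones \cite{shannon}. Let $\PP(N=k)=k(S^\downarrow(k)-S^\downarrow(k+1))$, and let $G$ be uniform on $[N]$ given $N$. Then $G\sim S^\downarrow$ and $\PP(\ln(N/G)>t)\le e^{-t}$. We call $N$ the \emph{layer} of $S$. Since $\PP(G\le k)=\E[\min\{1,k/N\}]$,
\begin{equation}
\max_w\PP(W=w\,|\,N)\le1/N\ \text{ a.s.}\quad\Longrightarrow\quad P_W\preceq S.\label{eq:layer}
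\end{equation}

\section{Sharp Bounds for $P$ with Large Entropy}

In view of \eqref{eq:layer}, we want words of large min-entropy whose letter frequencies are close to $Q$. We start from an i.i.d. word and cancel the fluctuation of its self-information by changing the proportion of just two letters. The change is linear in the fluctuation to first order, so its mean is bounded. The parameter $\eta$ below is needed only for infinite sources.

\begin{lem}\label{lem:two}
Let $0<V(Q)<\infty$. Fix $C_0>0$ and letters $b\le d$ in $\cY$ with $Q(b)<Q(1)$. Suppose that $S$ has at most $d^m$ atoms, that $0\le\eta\le C_0/m^2$, and that some random variable $L\ge\ln G$, where $G\sim S^\downarrow$, satisfies
\[
\E[L]\le mH(Q)-\tfrac12\ln m+C_0,\qquad\Var(L)\le C_0m.
\]
Then there is a word $W\in\cY^m$ with $P_W\preceq S$ and
\begin{align}
\sum_i\PP(W_i=y)&\le mQ(y)+C&&\text{for }y\le d,\label{eq:small}\\
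u_W(k)&\le m(T_Q(k)-\eta)^+&&\text{for }k\ge d.\label{eq:big}
\end{align}
Moreover, $m^*(S\Vert Q)\le m+C$. The constant $C$ depends only on $Q,b,d,C_0$. If $\cY=[d]$ and $\eta=0$, one constant serves for all distributions on $\cY$ in a neighborhood of $Q$.
\end{lem}
\begin{IEEEproof}
For bounded $m$, take $W$ uniform on $[d]^m$. Now assume $m$ is large. Let $N$ be the layer of $S$, coupled with $(G,L)$. After adding $\ln(N/G)$ and a non-negative constant to $L$, we have $L\ge\ln N$, $\E[L]=mH(Q)-\frac12\ln m+C_0+1$ and $\Var(L)=O(m)$.

Let $Y_i=q(U_i)$, where $U_1,\ldots,U_m$ are i.i.d. uniform and independent of $(N,L)$. Obtain $\tilde Y^m$ from $Y^m$ by changing every $b$ to $1$. Let $\tilde Q$ be the distribution of $\tilde Y_1$, and let $J$ be the number of $1$'s in $\tilde Y^m$. With $\rho:=Q(b)/(Q(1)+Q(b))<1/2$ and $h$ the binary entropy function, put
\[
\Sigma:=\iota_{\tilde Q}(\tilde Y^m)+Jh(\rho),\qquad\zeta:=L+\tfrac12\ln m+2-\Sigma.
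\]
The variable $\Sigma$ is a sum of $m$ i.i.d. terms with mean $H(Q)$ and finite variance. Hence $\E[\zeta]=O(1)$ and $\E[\zeta^2]=O(m)$. For a small constant $\delta>0$, define the events
\[
\cE_0:=\{J\ge mQ(1),\ |\zeta|\le\delta m,\ \min_iU_i\ge\eta\},\qquad\cE:=\cE_0\cap\{\PP(\cE_0|N,L)\ge1/2\}.
\]
Chebyshev's inequality and a union bound give $\PP(\cE_0^{\mathrm c})=O(1/m)$. Markov's inequality then gives $\PP(\cE^{\mathrm c})\le3\PP(\cE_0^{\mathrm c})=O(1/m)$.

On $\cE$, let $h^{-1}$ be the inverse of $h$ on $[0,1/2]$, and set
\begin{equation}
B:=\big\lceil Jh^{-1}(h(\rho)+\zeta/J)\big\rceil=\rho J+\frac{\zeta}{h'(\rho)}+O\Big(1+\frac{\zeta^2}{m}\Big).\label{eq:B}
\end{equation}
For small $\delta$ and large $m$, we have $1\le B\le J/2$. Form $W$ from $\tilde Y^m$ by changing a uniformly chosen set of $B$ of its $1$'s to $b$. On $\cE^{\mathrm c}$, draw $W$ uniformly from $[d]^m$.

We first bound the masses of $W$. On $\cE$, the word $W$ determines $\tilde Y^m$, and $B$ is a function of $(\tilde Y^m,L)$. The standard bound $\binom JB\ge e^{Jh(B/J)}/\sqrt{2J}$ gives, on $\cE$,
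\[
\tilde Q^{\otimes m}(\tilde Y^m)\Big/\binom JB\le\sqrt{2m}\,e^{-\Sigma-\zeta}=\sqrt2\,e^{-2-L}\le\frac1{2N}.
\]
Thus $\PP(W=w,\cE\,|\,N,L)\le1/(2N)$ for every $w$. If $\PP(\cE_0|N,L)\ge1/2$, the event $\cE^{\mathrm c}$ adds at most $d^{-m}/2\le1/(2N)$. Otherwise $W$ is conditionally uniform on $[d]^m$. By \eqref{eq:layer}, $P_W\preceq S$.

We now count letters. We have $\E[J\mathbf 1_{\cE}]=\E[J]+O(1)$, and $\E[\zeta\mathbf 1_{\cE}]=O(1)$ by the Cauchy--Schwarz inequality applied on $\cE^{\mathrm c}$. By \eqref{eq:B}, the expected numbers of $b$'s and $1$'s produced on $\cE$ are $mQ(b)+O(1)$ and $mQ(1)+O(1)$. All other letters produced on $\cE$ are copied from $Y^m$, and $\cE^{\mathrm c}$ contributes $O(1)$ letters on average. This proves \eqref{eq:small}. For $k\ge d$, the event $W_i>k$ forces $\eta\le U_i<T_Q(k)$, which proves \eqref{eq:big}. As $T_Q(d-1)>0$, we get $u_W\le(m+O(1))T_Q$, and Lemma \ref{lem:tail} applies.

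When $\cY=[d]$ and $\eta=0$, the construction uses the order of the masses only through $Q(b)<Q(1)$, and every estimate is locally uniform in $Q$.
\end{IEEEproof}

\begin{thm}\label{thm:large}
Let $0<V(Q)<\infty$. For every finite $P$,
\[
m^*(P\Vert Q)\le\frac{H_0(P)+\frac12\ln H_0(P)}{H(Q)}+O(1),
\]
where the constant depends only on $Q$. If $P$ is uniform, the two sides agree up to $O(1)$.
\end{thm}
\begin{IEEEproof}
Let $\alpha:=\max\{H_0(P),1\}$. Apply Lemma \ref{lem:two} with $L=\alpha$, $m=\lceil(\alpha+\frac12\ln\alpha)/H(Q)\rceil$, and a letter $d\ge b$ with $\ln d\ge H(Q)$. For uniform $P$ we have $\E[\ln G]\ge H_0(P)-1$. By \eqref{eq:convcost} and \eqref{eq:conc}, every code then satisfies $mH(Q)\ge H_0(P)+\frac12\ln m-O(1)$. Since also $m\ge H(P)/H(Q)$, the lower bound follows.
\end{IEEEproof}

\begin{remark}\label{rem:moment}
The second moment is necessary. If $H(Q)<\infty=V(Q)$, the concentration bound behind \eqref{eq:conc} improves to $o(m^{-1/2})$ \cite{esseen}, so the remainder for uniform $P$ tends to infinity. Without a moment condition, even the $o(n)$ implicit in \eqref{eq:old} cannot be improved. Take $P=\mathrm{Unif}[2]$ and the cost $\sum_i\min\{\iota_Q(y_i),n\}$. For $k\le2^n$, the $k$-th cheapest word costs at least $\ln k$. As in \eqref{eq:cost}, every code for $P^{\otimes n}$ therefore satisfies
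\[
m\big(H(Q)-\E[(\iota_Q(Y)-n)^+]\big)\ge n\ln2-1,
\]
and the expectation can tend to zero arbitrarily slowly.
\end{remark}

\section{Asymptotic SC-MDC for All Discrete Distributions}

A block from an infinite source can be hard to encode because all of its letters are large, or because one letter is very large. The following two quantities measure these effects.

\begin{defn}
The \emph{dimension ratio} is
\[
\tau(P\Vert Q):=\inf\big\{r>0:\ \exists a\ge1\text{ such that }T_P(k^r)^a\le T_Q(k)\text{ for all }k\in\N\big\}.
\]
The \emph{splitting ratio} $\kappa(P\Vert Q)$ is the infimum of the $r>0$ for which there exist $M\in\N$ and $\N$-valued random variables $Z_1,\ldots,Z_M$, jointly distributed with $X\sim P$, such that
\begin{equation}
X\le Z_1\cdots Z_M\ \text{ a.s.},\qquad\sum_{j=1}^M\PP(Z_j>k)\le rT_Q(k)\ \text{ for all large }k.\label{eq:kappa}
\end{equation}
The infimum of the empty set is $\infty$.
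\end{defn}

Since $T_P(1)<1$, increasing $a$ takes care of any finite set of $k$ with $T_Q(k)>0$. Hence $\tau=H_0(P)/H_0(Q)$ if at least one support is finite. Also, $\kappa=0$ if $P$ is finite. The following theorem therefore extends \eqref{eq:old}.

\begin{thm}\label{thm:rate}
For all discrete distributions $P,Q$,
\begin{equation}
\gamma(P\Vert Q)=\max\Big\{\frac{H(P)}{H(Q)},\,\tau(P\Vert Q),\,\kappa(P\Vert Q)\Big\},\label{eq:rate}
\end{equation}
where the first term is taken to be $0$ whenever $H(Q)=\infty$.
\end{thm}

The tail ratios can be evaluated for the usual families. The computations are in Appendix \ref{app:examples}.

\begin{cor}\label{cor:examples}
Let $\alpha,\beta,c\in(0,\infty)$.
\begin{itemize}
\item If $T_P(k)=\exp(-k^{\alpha+o(1)})$ and $T_Q(k)=\exp(-k^{\beta+o(1)})$, then $\gamma=\max\{H(P)/H(Q),\beta/\alpha\}$. Geometric and Poisson distributions have exponent $1$.
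\item If $T_P(k)=k^{-\alpha+o(1)}$ and $T_Q(k)=k^{-\beta+o(1)}$, then $\gamma=H(P)/H(Q)$.
\item If $t\mapsto T_Q(e^t)$ is regularly varying with index in $[-1,0]$ and $T_P(k)/T_Q(k)\to c$, then $\tau=0$, $\kappa=c$ and $\gamma=\max\{H(P)/H(Q),c\}$.
\end{itemize}
\end{cor}

The last case includes $T_Q(k)\sim1/(\ln k\,(\ln\ln k)^2)$, for which both entropies are finite. As $c$ can be changed with an arbitrarily small change of $H(P)$, none of the three terms in \eqref{eq:rate} can be dropped, even for finite entropies.

\begin{IEEEproof}[Proof of Theorem \ref{thm:rate}]
We first prove the converse. Let $Y^m$ be a code for $X^n\sim P^{\otimes n}$. We show that each term is at most $m/n$. For the first term, this follows from $nH(P)\le mH(Q)$.

Rank the source words by decreasing probability, breaking ties lexicographically. Every word that is coordinatewise at most $x^n$ comes no later than $x^n$, so the rank of $x^n$ is at least $\prod_ix_i$. Hence
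\begin{equation}
T_{P^{\otimes n}}(t)\ge\PP\Big(\prod_iX_i>t\Big).\label{eq:prod}
\end{equation}
Together with \eqref{eq:convtail}, this gives $T_P(k^{m/n})^n\le mT_Q(k)$. The factor $m$ is absorbed by increasing the exponent $n$, since $T_P(1)<1$. Thus $\tau\le m/n$.

To bound $\kappa$, we round the symbols upwards so that only boundedly many shapes of words remain. This is similar in spirit to geometric grouping in bin packing \cite{kk}. Write $Y_i=q(U_i)$ with each $U_i$ uniform, and let $U:=\min_iU_i$. Fix $\theta>1$ and $J\in\N$, and put
\[
J_i:=\min\{J,\lfloor\log_\theta(U_i/U)\rfloor\},\qquad Z_i:=q(\theta^{J_i}U)\ge Y_i.
\]
Since $\theta^{J_i}U\ge\min\{U_i/\theta,\theta^JU\}$, a union bound gives
\begin{equation}
\PP(Z_i>k)\le(\theta+m\theta^{-J})T_Q(k).\label{eq:rounded}
\end{equation}
The vector $(J_1,\ldots,J_m)$ has at most $K:=(J+1)^m$ values. For each value, the boxes $[Z_1]\times\cdots\times[Z_m]$ are nested as $U$ varies. Therefore the union of all such boxes of size at most $k$ contains at most $Kk$ words. This union contains $Y^m$ whenever $\prod_iZ_i\le k$. By \eqref{eq:prod},
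\[
\PP\Big(\prod_iZ_i>k\Big)\ge T_{P^{\otimes n}}(Kk)\ge1-(1-T_P(Kk))^n.
\]
Independently of everything else, let $(Z'_i)_i=(Z_i)_i$ with probability $\min\{1,\theta/n\}$, and let all $Z'_i=1$ otherwise. Since $T_P(Kk)\to0$, there is $k_0$ such that $\PP(\prod_iZ'_i>k)\ge T_P(Kk)$ for $k\ge k_0$. It follows that $\lceil X/K\rceil$ is stochastically at most $k_0\prod_iZ'_i$. So there is a coupling with $X\le Z'_1\cdots Z'_{m+1}$, where $Z'_{m+1}:=Kk_0$ is constant. By \eqref{eq:rounded}, $\kappa\le\theta(\theta+m\theta^{-J})m/n$. Letting $J\to\infty$ and then $\theta\to1$ gives $\kappa\le m/n$.

We now prove achievability. By \eqref{eq:old}, we may assume that $P$ is infinite. We may then assume that $Q$ is infinite, since otherwise $\tau=\infty$. Fix $r$ larger than the right-hand side of \eqref{eq:rate}, and fix $\epsilon\in(0,1)$. Take $a$ with $T_P(k^r)^a\le T_Q(k)$ for all $k$, and take $Z^M$ as in \eqref{eq:kappa}.

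For $K\in\N$, obtain $Q^*$ from $Q$ by multiplying every mass beyond $K$ by $\epsilon$ and moving the removed mass to the letter $1$. If $H(Q)=\infty$, then $H(Q^*)=\infty$. Otherwise $H(Q^*)\to H(Q)$ as $K\to\infty$. Fix $K$ such that the inequality in \eqref{eq:kappa} holds for $k\ge K$, and such that $H(P)<rH(Q^*)$ or $H(Q^*)=\infty$. Then fix $s\in\N$ with
\begin{equation}
MT_P(s)\le\epsilon T_Q(K),\qquad T_P(s)^{\epsilon/M}<1/2.\label{eq:s}
\end{equation}
Let $m_1:=\lceil rn\rceil$ and $\ell:=\lceil\epsilon n/M\rceil$. We use three component codes.
\begin{itemize}
\item \emph{Small letters.} Since $H_0(Q^*)=\infty$, \eqref{eq:old} gives, for large $n$, a code of length $m_1$ with target $Q^*$ for the finite source $(\min\{X_i,s+1\})_{i\in[n]}$.
\item \emph{One large letter.} For each $x\in\N$, draw $Z^M(x)\sim P_{Z^M|X=x}$ independently of the source. Recursively, let $F(x)$ be the lexicographically first word of $\prod_j[Z_j(x)]$ that differs from $F(1),\ldots,F(x-1)$. It exists because this box has at least $x$ words. The random injection $F$ is our key.
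\item \emph{Many large letters.} List each of $\N^n$ and $\N^{m_1}$ in order of largest entry, and let $\psi:\N^n\to\N^{m_1}$ match the two lists. If all entries of $x^n$ are at most $k^r$, then all entries of $\psi(x^n)$ are at most $k$.
\end{itemize}

Say that \emph{overflow} occurs if more than $\ell$ source letters exceed $s$. Let $A$ be the set of positions of the $\ell$ largest letters under overflow, and let $A:=\{i:X_i>s\}$ otherwise. The word $W$ consists of three segments.
\begin{enumerate}
\item The first has $\lceil\epsilon n\rceil$ symbols from $[\lceil2^{1/\epsilon}\rceil]$. It is all $1$'s if there is no overflow. Otherwise it is a different word that identifies $A$.
\item The second has $m_1$ symbols. If there is no overflow, it is the code for small letters, which also reveals $A$. Otherwise it is $\psi(\hat X^n)$, where $\hat X^n$ is $X^n$ with the entries in $A$ set to $1$.
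\item The third has $M\ell$ symbols. It lists $F(X_i)$ for $i\in A$ and is padded with $1$'s.
\end{enumerate}
The pair $(W,F)$ determines $X^n$, so $P_W\preceq P^{\otimes n}$. The length of $W$ is $(r+2\epsilon)n+O(1)$.

It remains to bound $u_W$. If overflow occurs and $\max_i\hat X_i>k^r$, then at least $\ell$ letters exceed $\max\{s,k^r\}$. For $\ell\ge a$, this has probability at most
\[
2^nT_P(s)^{\ell-a}\,T_P(k^r)^a\le\delta_nT_Q(k),\qquad\delta_n:=2^nT_P(s)^{\ell-a},
\]
and $\delta_n\to0$ by \eqref{eq:s}. Overflow itself has probability at most $\delta_n$, and the first segment uses a fixed finite alphabet. Hence, under overflow, the first two segments contribute $o(n)T_Q(k)$ to $u_W(k)$, uniformly in $k$.

The code for small letters contributes at most $m_1T_Q(k)$ for $k<K$, and at most $\epsilon m_1T_Q(k)$ for $k\ge K$. The third segment contributes at most $n\sum_j\PP(X>s,Z_j>k)$. This is at most $\epsilon nT_Q(k)$ for $k<K$ by \eqref{eq:s}, and at most $rnT_Q(k)$ for $k\ge K$ by \eqref{eq:kappa}. In total,
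\[
u_W(k)\le\big(r+\epsilon(1+r)+o(1)\big)nT_Q(k)
\]
uniformly in $k$. Lemma \ref{lem:tail} gives $\gamma\le r+\epsilon(2+r)$. Let $\epsilon\to0$, and let $r$ decrease to the right-hand side of \eqref{eq:rate}.
\end{IEEEproof}

\section{SC-MDC with Bounded Redundancy}

We now refine the rate to an estimate of the length. By Remark \ref{rem:moment}, a moment condition is needed.

\begin{thm}\label{thm:second}
Let $V(P),V(Q)<\infty$. Assume that $P$ is finite, or that $\max\{\tau(P\Vert Q),\kappa(P\Vert Q)\}<H(P)/H(Q)$. Then
\[
m^*(P^{\otimes n}\Vert Q)=n\gamma(P\Vert Q)+
\begin{cases}
\dfrac{\ln n}{2H(Q)}+O(1)&\text{if $P$ is uniform and $Q$ is not,}\\[2mm]
O(1)&\text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{IEEEproof}
For uniform $Q$, the source must be finite, and \cite[Proposition 2]{lca} states that the length is $\lceil nH_0(P)/H_0(Q)\rceil$ or one more. For uniform $P$ and non-uniform $Q$, use Theorem \ref{thm:large}. Assume that neither is uniform. By \eqref{eq:fekete}, only the upper bound needs proof.

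Let $m:=\lceil n\gamma\rceil$, and let $G$ be the rank of $X^n$. Applying \eqref{eq:conc} to $P$ gives
\[
\ln G\le L:=\iota_P(X^n)-\tfrac12\ln n+C_P.
\]
We have $\E[L]\le mH(Q)-\frac12\ln m+O(1)$ and $\Var(L)=nV(P)$. If $P$ is finite, some letter $d\ge b$ in $\cY$ satisfies $d^\gamma\ge|\cX|$, and Lemma \ref{lem:two} completes the proof.

Now let $P$ be infinite, so that $Q$ is infinite too. Put $\beta:=H(P)+2$ and $\cE:=\{\iota_P(X^n)\le\beta n\}$. Then $\PP(\cE^{\mathrm c})=O(1/n)$. We use Lemma \ref{lem:two} on $\cE$ and a separate code on $\cE^{\mathrm c}$.

Obtain $Q'$ from $Q$ by replacing $Q(1),\ldots,Q(b)$ with their average. This increases the entropy and leaves $\tau,\kappa$ unchanged. By Theorem \ref{thm:rate}, there is a block code for some $P^{\otimes n_0}$ with target $Q'$ and length $m_0<\gamma n_0$. By rounding $n$ upwards, we may assume that $n=tn_0$. Let $I_1,\ldots,I_t$ be the self-informations of the $t$ source blocks. Let $A:=\{j:I_j>n\}$ if $\sum_jI_j\mathbf 1\{I_j\le n\}\le\beta n$, and let $A:=[t]$ otherwise.

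With $\lambda:=(\ln n)/n$, we have $e^{\lambda x}\le1+\lambda x+x^2/n$ on $[0,n]$. By the Chernoff bound, the second alternative has probability at most $n^{H(P)-\beta}\exp(\E[I_1^2])=O(n^{-2})$. Since also $\PP(I_1>n)=O(n^{-2})$, we get $\E|A|=O(1/n)$. Put $\eta:=m_0\E|A|/m=O(m^{-2})$.

On $\cE^{\mathrm c}$, give each block $m_0$ positions. Fill them using the block code if the block is in $A$, and with $1$'s otherwise. The set $A$ and the blocks outside it have at most $2^te^{\beta n}$ possible values. The number $m-tm_0$ of remaining positions is proportional to $n$, so they can describe this value with letters from $[d]$, for a large constant $d\ge b$. The contribution of $\cE^{\mathrm c}$ to $u_W(k)$ is $O(1)$ for $k<d$. For $k\ge d$, it is at most
\[
\min\{tm_0T_{Q'}(k),\,m_0\E|A|\}\le m\min\{T_Q(k),\eta\}.
\]

Conditioning on $\cE$ preserves ranks, does not increase $\E[L]$, and keeps $\Var(L)=O(n)$. It leaves at most $e^{\beta n}\le d^m$ atoms. On $\cE$, use the word that Lemma \ref{lem:two} gives for $P_{X^n|\cE}$ and this $\eta$. Finally, prepend a symbol from $\{1,2\}$ that indicates whether $\cE$ occurs.

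The two cases use disjoint sets of words, and in each the word is majorized by the conditional source. Hence $P_W\preceq P^{\otimes n}$. By \eqref{eq:small} and \eqref{eq:big}, $u_W(k)\le mT_Q(k)+O(1)\mathbf 1\{k<d\}$. Lemma \ref{lem:tail} gives the result.
\end{IEEEproof}

We do not determine the second-order term when $P$ is infinite and a tail ratio attains the maximum in \eqref{eq:rate}.

\section{The Exact Length for Finite Alphabets}

In this section, $P,Q$ are finite and $G$ is the rank of $X^n\sim P^{\otimes n}$. Define
\[
\sigma(n,m):=mH(Q)-\E[e_{Q,m}(G)]=mH(Q)-nH(P)-D\big((P^{\otimes n})^\downarrow\Vert(Q^{\otimes m})^\downarrow\big),
\]
which is $-\infty$ if $|\cX|^n>|\cY|^m$. It can be evaluated by sorting the polynomially many types. Let $\underline m_n:=\min\{m:\sigma(n,m)\ge0\}$. By \eqref{eq:convcost}, this is a lower bound on the length. It turns out to be essentially exact.

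\begin{thm}\label{thm:exact}
For finite $P,Q$ and all large $n$,
\[
\underline m_n\le m^*(P^{\otimes n}\Vert Q)\le\underline m_n+1.
\]
Moreover, for every $\epsilon>0$ and all large $n$, a code of length $m$ exists whenever
\begin{equation}
\sigma(n,m)\ge\epsilon\qquad\text{and}\qquad mH_0(Q)\ge nH_0(P)+\epsilon.\label{eq:slack}
\end{equation}
\end{thm}

\begin{cor}\label{cor:constant}
If $P,Q$ are finite and nonlattice, then \eqref{eq:constant} holds.
\end{cor}

Almost every distribution on three or more letters is nonlattice. If $\gamma$ is also irrational, equidistribution shows that the $o(1)$ in \eqref{eq:constant} can be deleted for a set of $n$ of density one. The constant $\frac12(\nu-1-\ln\nu)$ is the relative entropy of $\mathrm N(0,\nu)$ with respect to $\mathrm N(0,1)$.

\begin{remark}
Both values in Theorem \ref{thm:exact} occur. If $P=Q$, then $m^*=\underline m_n=n$. Now let $P=\mathrm{Bern}(p)$ and $Q=\mathrm{Bern}(p')$, where $0<p<p'<1/2$, $p$ is rational and $p'$ is irrational. Again $\underline m_n=n$. A code of length $n$ would be a bijection, and so would have rational marginals.
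\end{remark}

The proof uses three lemmas, which are proved in Appendices \ref{app:petrov}--\ref{app:fourier}. In all three, $Q$ is non-uniform. The first is a form of the classical sharp large deviation estimate.

\begin{lem}\label{lem:petrov}
For $1\le k\le|\cY|^m$, let $z:=(\ln k-mH(Q))/\sqrt{mV(Q)}$. Then
\[
e_{Q,m}(k)=\ln k+\tfrac12\ln(2\pi mV(Q))+\tfrac12z^2+\varepsilon_m(k),
\]
where $\varepsilon_m(k)=O(1+z^2)$ uniformly. If $Q$ is nonlattice, then $\varepsilon_m(k)\to0$ as $m\to\infty$, uniformly for bounded $z$.
\end{lem}

Give the functions on $\cY$ the inner product and norm of $L^2(Q)$. Call $g$ \emph{centered} if $\E[g(Y)]=0$, and let
\[
\Phi(g):=\min_f\E\Big[\sum_{i=1}^mg(f_i(X^n))\Big],
\]
where $f$ ranges over the injections $\cX^n\to\cY^m$. By \eqref{eq:cost}, $\Phi(g)\le\E[\sum_ig(W_i)]$ whenever $W\in\cY^m$ and $P_W\preceq P^{\otimes n}$. The second lemma avoids the $c_Q$ extra symbols of Lemma \ref{lem:tail}.

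\begin{lem}\label{lem:round}
Fix $c,\epsilon>0$, and let $m=O(n)$ satisfy $mH_0(Q)\ge nH_0(P)+\epsilon$. If $n$ is large and $\Phi(g)\le-c\|g\|$ for every centered $g$, then $m^*(P^{\otimes n}\Vert Q)\le m$.
\end{lem}

The third gives a word that is almost optimal for the cost $\iota_Q$ and has small bias in every orthogonal direction. Write
\[
\omega:=mH(Q)-\tfrac12\ln m-\E[\ln G].
\]

\begin{lem}\label{lem:fourier}
Fix $\delta>0$. Suppose $m=\Theta(n)$, $|\cX|^n<|\cY|^m$ and $\omega=O(1)$. There is $W\in\cY^m$ with $P_W\preceq P^{\otimes n}$,
\[
\E[\iota_Q(W)]\le\E[e_{Q,m}(G)]+\delta,\qquad\E\Big[\sum_i\xi(W_i)\Big]=o(\sqrt m)\|\xi\|,
\]
uniformly over $\xi$ orthogonal to $1$ and $\iota_Q$.
\end{lem}

We also note that $\iota_P(X^n)\ge\ln G$ and $\PP(\iota_P(X^n)-\ln G>t)\le\sum_{k\le|\cX|^n}e^{-t}/k=O(n)e^{-t}$. Therefore
\begin{equation}
\E[(\iota_P(X^n)-\ln G)^2]=O(\ln^2n),\qquad\Var(\ln G)=O(n).\label{eq:var}
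\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}]
For uniform $Q$, the first claim is \cite[Proposition 2]{lca}, and \eqref{eq:slack} never holds. Let $Q$ be non-uniform. Appending the letter $1$ to each word shows that $e_{Q,m+1}(k)\le e_{Q,m}(k)+\iota_Q(1)$. Thus $\sigma(n,\underline m_n+1)\ge H(Q)-\iota_Q(1)>0$, and $m=\underline m_n+1$ satisfies \eqref{eq:slack} with a fixed $\epsilon$. It is therefore enough to prove the second claim.

Assume \eqref{eq:slack}. As $m^*=O(n)$, we may assume $m=\Theta(n)$. By \eqref{eq:conc}, $\omega\ge-C_Q$. Let $\bar\iota:=\iota_Q-H(Q)$ and $V:=V(Q)$. For a centered $v$ with $\|v\|\le m^{-1/2}$, the distribution $R(y):=Q(y)(1+v(y))$ satisfies
\[
mH(R)=mH(Q)+m\langle v,\bar\iota\rangle-mD(R\Vert Q)\ge mH(Q)+m\langle v,\bar\iota\rangle-1,
\]
since $D(R\Vert Q)\le\|v\|^2$. If also $\omega+m\langle v,\bar\iota\rangle\ge-C_Q$, call $v$ \emph{admissible}. In that case, by \eqref{eq:var}, Lemma \ref{lem:two} applies to the target $R$ with $L=\ln G$, $d=|\cY|$ and $\eta=0$. The expected letter counts sum to $m$, so by \eqref{eq:small} they equal $mR(y)+O(1)$. Hence there is a constant $C$ such that
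\begin{equation}
\Phi(g)\le m\langle v,g\rangle+C\|g\|\quad\text{for all admissible $v$ and centered $g$.}\label{eq:perturb}
\end{equation}

Let $g$ be centered with $\|g\|=1$. Write $g=\alpha\bar\iota+\xi$ with $\xi\perp\bar\iota$, so that $\alpha^2V+\|\xi\|^2=1$. Put $t:=C+1$. There are three cases.
\begin{itemize}
\item If $\alpha\le0$ or $\omega\ge t\sqrt V$, then $v=-tg/m$ is admissible, since $m\langle v,\bar\iota\rangle=-t\alpha V\ge-t\sqrt V$. By \eqref{eq:perturb}, $\Phi(g)\le-1$.
\item If $\|\xi\|\ge t/\sqrt m$, then $v=-\xi/(\|\xi\|\sqrt m)$ is admissible. Again $\Phi(g)\le-1$.
\item Otherwise $\omega=O(1)$, $\|\xi\|<t/\sqrt m$ and $\alpha=V^{-1/2}+o(1)$. Lemma \ref{lem:fourier} with $\delta=\epsilon/2$ gives
\[
\Phi(g)\le\alpha\big(\epsilon/2-\sigma(n,m)\big)+o(1)\le-\frac{\epsilon}{2\sqrt V}+o(1).
\]
\end{itemize}
These bounds are uniform in $g$, and Lemma \ref{lem:round} completes the proof.
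\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:constant}]
By Theorems \ref{thm:second} and \ref{thm:exact}, it suffices to evaluate $\sigma(n,m)$ for $m=n\gamma+O(1)$ with $|\cX|^n\le|\cY|^m$.

If $\gamma>H(P)/H(Q)$, then for small $\delta>0$ we have $\ln G\le m(H(Q)-\delta)$ with probability tending to one. On this event, Lemma \ref{lem:petrov} and monotonicity give $e_{Q,m}(G)\le m(H(Q)-\delta/2)$. Since $e_{Q,m}(G)=O(m)$ always, $\sigma(n,m)\to\infty$. So only the condition on $H_0$ matters.

If $\gamma=H(P)/H(Q)$, let $z_P:=(\ln G-nH(P))/\sqrt{nV(P)}$ and $z_Q:=(\ln G-mH(Q))/\sqrt{mV(Q)}$. By \eqref{eq:var}, $z_P$ is asymptotically standard normal with $\E[z_P^2]\to1$, so $z_P^2$ is uniformly integrable. Also $z_Q=(\sqrt\nu+o(1))z_P+o(1)$. Applying Lemma \ref{lem:petrov} to both $P$ and $Q$,
\[
D\big((P^{\otimes n})^\downarrow\Vert(Q^{\otimes m})^\downarrow\big)=\E[e_{Q,m}(G)-e_{P,n}(G)]\to-\tfrac12\ln\nu+\tfrac12(\nu-1).
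\]
Substituting this into \eqref{eq:convcost} and \eqref{eq:slack} gives \eqref{eq:constant}.
\end{IEEEproof}

\appendix

\subsection{Proof of Lemma \ref{lem:tail}}\label{app:tail}

Pad $W$ with $1$'s to length $m$ and permute its coordinates uniformly at random. The permutation acts as a key, so $P_W\preceq S$ still holds. All coordinates now have one distribution $Q'$, with $Q'([k])\ge Q([k])$ for every $k$.

For $K\in\N$, obtain $W^{(K)}$ by changing every symbol above $K$ to $1$, and let $Q'_K$ be its marginal. Let $Q_K$ be a finite non-increasing distribution that agrees with $Q$ on $[K]$, obtained by cutting the remaining mass into small equal atoms. Then $Q_K\preceq Q'_K$. By the Hardy--Littlewood--P\'olya and Birkhoff theorems \cite{moa}, some independent random permutation of the alphabet turns $Q'_K$ into $Q_K$. Applying it to every symbol of $W^{(K)}$ gives a coupling $\bar Q_K\preceq P_{W^{(K)}}$ of $m$ copies of $Q_K$.

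Since $Q_K\to Q$, these couplings are tight. A subsequence converges in total variation to a coupling $\bar Q$ of $m$ copies of $Q$. Tails are continuous in total variation, so $\bar Q\preceq P_W\preceq S$.

Let $G\sim S^\downarrow$. The distribution of $\min\{G,K\}$ is finite and majorizes $\bar Q$, so by \eqref{eq:alias} it has a code of length $m+c_Q$. The joint distributions of source and word are tight as $K\to\infty$, and any limit point has the marginals required for $G$. If the limit gave positive mass to one word paired with two source values, so would one of these codes. Hence the limit is a code for $S$.

\subsection{Proof of Corollary \ref{cor:examples}}\label{app:examples}

Taking $Z_j=\lceil X^{1/M}\rceil$ shows that $\kappa\le M\limsup_kT_P(k^M)/T_Q(k)$ for every $M$. This gives $\kappa=0$ in the first two cases and $\kappa\le c$ in the third. In the first case, the condition defining $\tau$ holds if $r\alpha>\beta$ and fails if $r\alpha<\beta$. In the second, it holds for every $r>0$ with $a$ large. In the third, $T_P(k^r)=O(T_Q(k))$ for every $r>0$, so again $\tau=0$.

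It remains to show $\kappa\ge c$ in the third case. Let $-\theta$ be the index, and suppose \eqref{eq:kappa} holds. For $u,\lambda>0$,
\[
\min\{(\ln X-Mu)^+,\lambda u\}\le\sum_j\min\{(\ln Z_j-u)^+,\lambda u\}.
\]
For large $u$, taking expectations gives $\int_{Mu}^{(M+\lambda)u}T_P(e^t)\,dt\le r\int_u^{(1+\lambda)u}T_Q(e^t)\,dt$. Divide by $uT_Q(e^u)$ and let $u\to\infty$ to obtain
\[
c\int_M^{M+\lambda}t^{-\theta}\,dt\le r\int_1^{1+\lambda}t^{-\theta}\,dt.
\]
As $\lambda\to\infty$, both integrals diverge and their difference stays bounded, since $0\le\theta\le1$. Hence $c\le r$.

\subsection{Proof of Lemma \ref{lem:petrov}}\label{app:petrov}

Write $H=H(Q)$ and $V=V(Q)$. For $x$ near $H$, let $Q_\beta\propto Q^\beta$ be the tilted distribution under which $\iota_Q$ has mean $x$. Let $V_\beta$ be the variance of $\iota_Q$ under it, and let $\Psi(x):=H(Q_\beta)$. We apply the Bahadur--Rao theorem \cite{br}, in Petrov's uniform form \cite{petrov}, to $-\iota_Q$ under the uniform distribution on $\cY$. It states that, uniformly for $x$ in a neighborhood of $H$,
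\[
|\{y^m:\iota_Q(y^m)\le mx\}|=\frac{e^{m\Psi(x)+O(1)}}{\beta\sqrt{2\pi mV_\beta}},
\]
with $o(1)$ in place of $O(1)$ in the nonlattice case. We have $\Psi(H)=H$, $\Psi'(H)=1$ and $\Psi''(H)=-1/V$. For $|z|\le\delta\sqrt m$ with $\delta$ small, inversion gives
\[
e_{Q,m}(k)=m\Psi^{-1}\Big(\frac{\ln k+\frac12\ln(2\pi mV)+O(1)}{m}\Big).
\]
The $O(1)$ is $o(1)$ if $Q$ is nonlattice and $z$ is bounded, since then $\beta\to1$. The claim follows from $\Psi^{-1}(y)=y+(y-H)^2/(2V)+O(|y-H|^3)$. For $|z|>\delta\sqrt m$, every term in the lemma is $O(m)=O(z^2)$.

\subsection{Proof of Lemma \ref{lem:round}}\label{app:round}

An \emph{orbit} is the set of cyclic shifts of a word in $\cY^m$. It has at most $m$ words, all of one type. Let $K$ be the number of pairs $(s,t)$, where $s$ is a type of $\cX^n$ and $t$ is a type of $\cY^m$. From each type class of $\cY^m$, reserve $mK$ orbits, or the entire class if it has fewer. The number of reserved words is polynomial in $n$, while $|\cY|^m-|\cX|^n$ is exponential.

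Any injection can thus be made to avoid the reserved words by moving polynomially many source words, each of probability at most $P(1)^n$. This changes its cost by $o(1)\|g\|$. So for every centered $g$, some injection avoiding the reserved words has non-positive cost. By the separating hyperplane theorem, there is a mixture of such injections whose output has expected type $Q$. Let $\pi(s,t)$ be the average number, under this mixture, of source words of type $s$ sent to type $t$.

For each pair $(s,t)$ in turn, allocate unused, unreserved orbits of type $t$ for as long as their total size stays at most $\pi(s,t)$. The sum $\sum_s\pi(s,t)$ is at most the number of unreserved words of type $t$, so the shortfall $\rho(s,t)$ lies in $[0,m)$. Map unused source words of type $s$ bijectively onto the allocated words.

This leaves $\rho_s:=\sum_t\rho(s,t)$ source words of type $s$, and fewer than $mK$ in total. Give each of them its own reserved orbit in every class $t$ with $\rho(s,t)>0$. Such a class has unreserved words, so its reserve is full. Encode the source word by choosing $t$ with probability $\rho(s,t)/\rho_s$, and then choosing a uniform element of its orbit in that class.

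No output word is shared by two source words. Source words of one type are equiprobable, so the output has the same expected type $Q$ as the mixture, and its distribution is constant on orbits. Hence all its marginals are equal to $Q$.

\subsection{Proof of Lemma \ref{lem:fourier}}\label{app:fourier}

Let $\chi$ be a smooth non-increasing function that equals $1$ on $(-\infty,0]$ and $0$ on $[\delta,\infty)$. Let $N$ be the layer of $P^{\otimes n}$. By continuity, we can choose $s=s(N)$ with $\sum_{y^m}\chi(\iota_Q(y^m)-s)=N$. Define
\[
\PP(W=y^m\,|\,N):=\chi(\iota_Q(y^m)-s)/N.
\]
Then $P_W\preceq P^{\otimes n}$ by \eqref{eq:layer}. Compare this conditional distribution with the uniform distribution on the $N$ words of least $\iota_Q$. Both give mass $1/N$ to every word with $\iota_Q\le s$. The first puts its remaining mass below $s+\delta$, and the second puts it above $s$. This proves the first claim.

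Let $\Lambda:=s-\ln N-\frac12\ln m$. We have $s<e_{Q,m}(N+1)$. By \eqref{eq:var} and $\omega=O(1)$, we also have $\E[(\ln(N+1)-mH(Q))^2]=O(m)$. Lemma \ref{lem:petrov} thus gives $\E[\Lambda^+]=O(1)$.

Take $\|\xi\|=1$. Write $I:=\iota_Q(y^m)$ and $\Xi:=\sum_i\xi(y_i)$, and let $\E_0$ denote expectation under $Q^{\otimes m}$. Given $N$, the density of $W$ with respect to $Q^{\otimes m}$ is $\sqrt m\,e^{\Lambda}w(I-s)$, where $w(u):=e^u\chi(u)$ is a Schwartz function. We bound $\mu:=\E[\Xi(W)\,|\,N]/\sqrt m$ in two ways.

First, let $\varphi(t):=\E[e^{\mathrm it\iota_Q(Y)}]$ and $\varphi_\xi(t):=\E[\xi(Y)e^{\mathrm it\iota_Q(Y)}]$. Fourier inversion gives
\begin{equation}
\big|\E_0[\Xi\,w(I-s)]\big|\le\frac1{2\pi}\int|\hat w(t)|\,m\,|\varphi_\xi(t)|\,|\varphi(t)|^{m-1}\,dt.\label{eq:fourier}
\end{equation}
Since $\xi$ is centered, $|\varphi_\xi|^2\le1-|\varphi|^2$, so the integrand is $O(\sqrt m)\,|\hat w|\,|\varphi|^{m/2}$. As $\iota_Q$ is not constant, $|\varphi(t)|^2\le1-c(1-\cos at)$ for some $a,c>0$. Each interval $[j,j+1]$ therefore contributes $O(\sup_{[j,j+1]}|\hat w|)$, which is summable in $j$.

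A fixed interval contains finitely many points $t_0$ with $|\varphi(t_0)|=1$. At such a point $e^{\mathrm it_0\iota_Q}$ is constant on $\cY$, so $\xi\perp1,\iota_Q$ gives $|\varphi_\xi(t)|=O((t-t_0)^2)$. Also $|\varphi(t)|\le e^{-c'(t-t_0)^2}$ near $t_0$. The interval thus contributes $O(m^{-1/2})$. By dominated convergence over $j$, \eqref{eq:fourier} is $o(1)$, uniformly in $s$ and $\xi$. Hence $|\mu|\le o(1)e^\Lambda$, and $\mu\to0$ in probability.

Second, let $|\theta|\le1$. The Kolmogorov--Rogozin inequality under the distribution proportional to $Qe^{\theta\xi}$ gives
\[
\E_0[e^{\theta\Xi}w(I-s)]\le\big(\E[e^{\theta\xi(Y)}]\big)^m\,O(m^{-1/2})\le e^{O(m\theta^2)}\,O(m^{-1/2}).
\]
By Jensen's inequality, $\theta\sqrt m\,\mu\le\Lambda+O(1+m\theta^2)$. Taking $\theta=\pm\sqrt{(1+\Lambda^+)/m}$ yields $\mu^2=O(1+\Lambda^+)$. If this $|\theta|$ exceeds $1$, the same bound follows from $|\Xi|=O(m)$. So $\E[\mu^2]=O(1)$, and $\mu$ is uniformly integrable. Therefore $\E[\mu]\to0$, which is the second claim.

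\end{document}
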